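\documentclass[preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Convergent Covariant Expansion of the Quark Propagator in an Analytic Gluon Field and Its Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Euclidean propagator of a quark of mass $m>0$, in a non-Abelian gluon field with radius of analyticity $\rho$, is expanded in gauge covariant local operators with explicit coefficients to all orders. Unlike the usual series, the expansion converges to the exact propagator for any field strength and any nonzero separation. With operators of dimension at most $N$ the worst case error is $N^{-4m\rho/\pi}$ up to logarithms, and no function of these operators, linear or not, achieves a larger exponent. For the Feynman propagator in Minkowski space no power rate is possible.
\end{abstract}

\maketitle

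\noindent PACS number(s): 11.15.Tk, 12.38.Cy, 12.38.Lg

\vspace{1cm}

A quark of mass $m>0$ moving through a gluon field $A_\mu$ has the propagator $S(x,y;A)=(\slashed\nabla+m)^{-1}(x,y)$, where $\nabla_\mu=\partial_\mu-iA_\mu$.\footnote{Unless stated otherwise we work in Euclidean space with Hermitian $\gamma_\mu$, and Lorentz covariance means $SO(4)$ covariance. The coupling is absorbed in $A_\mu$, a smooth Hermitian $SU(N_c)$ potential. We put $F_{\mu\nu}=i[\nabla_\mu,\nabla_\nu]$, and $\nabla$ acts on $F$ by commutator. The symbol $\|\cdot\|$ is the operator norm. The operator $i\slashed\nabla$ is essentially self-adjoint on smooth spinors of compact support \cite{Chernoff}, so $\|S\|\le1/m$ on $L^2$. By ellipticity the kernel of $S$ is smooth for $x\ne y$.}
A gauge transformation $\Omega$ sends it to $\Omega(x)S\,\Omega^\dagger(y)$. The Wilson line $U(x,y)={\bf P}\exp(i\int_y^xA\cdot du)$ along the straight segment transforms in the same way. One therefore looks for an expansion
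\begin{equation}
S(x,y;A)\sim\Big[\sum_{n\ge0}\tilde S_n[z;A(x)]\Big]U(x,y),\qquad z=x-y .\label{formal}
\end{equation}
Here $\tilde S_n$ is a linear combination, with field independent coefficient functions, of local operators of dimension $n$. These are ordered products of $F_{\mu\nu}$ and its covariant derivatives at $x$, with each $F$ counting two and each $\nabla$ counting one. An, Yang and Wang \cite{AYW} derived (\ref{formal}) in Minkowski space and evaluated it through $n=4$. Their phase factor $e^{-z\cdot\nabla_x}1$ is the Taylor series of $U(x,x-z)$, by the covariant Taylor formula \cite{KM}.

The series (\ref{formal}) is only formal. For a constant Abelian field $F_{12}=b$ and $z$ along the fourth axis, Schwinger's solution \cite{Schwinger} gives the Dirac trace
\begin{equation}
\tfrac14{\rm tr}\,[S(x,y;A)U(y,x)]=m\int_0^\infty\frac{ds}{(4\pi s)^2}\,bs\coth(bs)\,e^{-m^2s-z^2/4s}.
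\end{equation}
The term of dimension $4j$ grows like $(2j-2)!\,(b/\pi m^2)^{2j}$, so the series diverges for every $b\neq0$. This leaves open whether the local operators determine the propagator, and how accurately finitely many of them can do so.

A smooth field can be changed away from $x$ without changing any operator at $x$, so the natural setting for these questions is that of analytic fields. Let ${\cal A}(\rho,M)$ be the gauge invariant class of fields satisfying
\begin{equation}
\big\|e_\mu e'_\nu\,(\hat n\cdot\nabla)^kF_{\mu\nu}(u)\big\|\le M\,k!\,\rho^{-k}\label{class}
\end{equation}
for all points $u$, all $k\ge0$ and all real unit vectors $e,e',\hat n$. Neither decay at infinity nor smallness of $M$ is required. A potential that is holomorphic and bounded in a tube $|{\rm Im}\,u|<\rho_1$ obeys (\ref{class}) for each $\rho<\rho_1$ and some $M$. This follows from Cauchy's inequality in $s$ for $U(u,u+s\hat n)F(u+s\hat n)U(u+s\hat n,u)$. Thus instantons of size greater than $\rho$ and finite sums of plane waves are included, as are constant Abelian field strengths.

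We shall construct a finite sum $\tilde S^{(N)}=\sum_aC^{(N)}_a(z)\,O_a[A(x)]$, over operators of dimension at most $N$, for which $\tilde S^{(N)}U\to S$ uniformly on ${\cal A}(\rho,M)$. Averaging with any probability measure on this class then gives a convergent expansion in condensates,
\begin{equation}
\big\langle{\rm tr_{color}}\,S(x,y;A)U(y,x)\big\rangle=\lim_{N\to\infty}\sum_aC_a^{(N)}(z)\,\big\langle{\rm tr_{color}}\,O_a[A(x)]\big\rangle .
\end{equation}
This applies to ensembles of analytic fields. We make no claim about the full QCD measure.

Earlier work has mostly concerned the individual terms. Gromes \cite{Gromes} put first order perturbation theory in covariant form. The Fock--Schwinger gauge generates (\ref{formal}) to any order \cite{FS}, as do covariant heat kernel methods \cite{KM,IK}. There are also expansions in operators integrated along the segment \cite{BB,Finster}, and recently along arbitrary piecewise linear contours \cite{KTS}. These methods work order by order and do not provide a convergent sum for the massive propagator. Borel summation has been carried out for effective actions in solvable backgrounds \cite{DH}. The closest general theorem we know is that of Harg\'e \cite{Harge}. He proves Borel summability of the heat kernel expansion for matrix potentials that are Fourier transforms of measures with a finite Gaussian moment. Such potentials are entire, and his Borel integral is controlled for small proper time, whereas the propagator involves all proper times.

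Several of our tools are known. Cutting off a function of an elliptic operator by finite propagation speed is the method of Cheeger, Gromov and Taylor \cite{CGT}. Re-expansion in a conformal variable \cite{conformal}, including order dependent maps \cite{SZ}, is classical. Costin and Dunne \cite{CD} proved it optimal for a function of one variable that is holomorphic at the expansion point. Like them, we use powers of the conformal map to obtain lower bounds. The slow progress of continuation along a strip is described in \cite{Trefethen}, and power rates are familiar from factorial series for Borel sums \cite{DR}. The contrast between exponentially small Euclidean remainders and oscillating Minkowski ones is known from work on quark--hadron duality \cite{Shifman}. We are not aware of an earlier convergent local expansion of $S$ for a general analytic field, or of a lower bound for the error of all such expansions.

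Put
\begin{equation}
\sigma=\frac{4m\rho}{\pi}.
\end{equation}
For any $m,\rho,M>0$, any $z\ne0$ and all sufficiently large $N$, we prove the following.
\begin{itemize}
\item The sum $\tilde S^{(N)}$, given explicitly in (\ref{result}), is gauge and Lorentz covariant for each $N$ and is exact when $A=0$.
\item For every $A\in{\cal A}(\rho,M)$,
\begin{equation}
\big\|S(x,y;A)-\tilde S^{(N)}[z;A(x)]\,U(x,y)\big\|\le C\,N^{-\sigma}(\ln N)^{4\sigma}.\label{upper}
\end{equation}
\item The exponent is optimal. If $\Psi$ is any function of the local operators of dimension at most $N$ at $x$, then
\begin{equation}
\sup_{A\in{\cal A}(\rho,M)}\big\|S(x,y;A)-\Psi\,U(x,y)\big\|\ge c\,N^{-\sigma}(\ln N)^{-3}.\label{lower}
\end{equation}
\item For the Minkowski Feynman propagator, smeared over equal time separations, the corresponding error is at least $c(\ln N)^{-3}$.
\end{itemize}
The positive constants $c,C$ may change from line to line. They and the threshold for $N$ depend on $m,\rho,M,z$, uniformly for $z$ in compact sets not containing zero. In the last item they depend on the smearing function. They do not depend on $A$ or $x$, and $c,C$ do not depend on $N$ or on the cutoff $T$ introduced below.

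\vspace{1cm}

We begin with the construction. Choose units with $\rho=1$, and put $x=0$, $y=-z$. The gauge transformation $\Omega(u)=U(0,u)$ leaves the local operators at the origin unchanged. It turns $A$ into the Fock--Schwinger potential $B$, for which
\begin{equation}
u\cdot B(u)=0,\qquad S(0,y;A)=S(0,y;B)\,U(0,y).\label{FS}
\end{equation}
In this gauge $u_\nu F_{\nu\mu}=(1+u\cdot\partial)B_\mu$, and derivatives along a line through the origin are covariant. Hence for real $\lambda$, with $\hat u=u/|u|$,
\begin{align}
B^\lambda_\mu(u)&\equiv\lambda B_\mu(\lambda u)=\int_0^\lambda ds\;s\,u_\nu F_{\nu\mu}(su),\label{scaled}\\
\frac{d^k}{ds^k}F_{\nu\mu}(su)&=|u|^k\,[(\hat u\cdot\nabla)^kF_{\nu\mu}](su).\label{ray}
\end{align}
The Taylor coefficient of $\lambda^k$ in $B^\lambda$ is the polynomial
\begin{equation}
B^{(k)}_\mu(u)=\frac{u_\nu u_{\alpha_1}\cdots u_{\alpha_{k-2}}}{k\,(k-2)!}\,
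\nabla_{\alpha_1}\cdots\nabla_{\alpha_{k-2}}F_{\nu\mu}(0),\qquad k\ge2,\label{Bk}
\end{equation}
so $\lambda$ counts dimension. Expanding the resolvent formally in $\lambda$ gives the terms of (\ref{formal}) in the standard form \cite{FS},
\begin{align}
\tilde S_n&=\int\frac{d^4p}{(2\pi)^4}\,e^{ip\cdot z}I_n(p;m),\nonumber\\
I_n(p;m)&=\sum_{\substack{k_1+\dots+k_r=n\\ r\ge0,\ k_j\ge2}}
\Big[R\,i\slashed B^{(k_1)}R\cdots i\slashed B^{(k_r)}R\;1\Big]_{u=0},
\qquad R=(i\slashed p+\slashed\partial_u+m)^{-1}.\label{In}
\end{align}
On polynomials $R$ is a terminating geometric series in $\slashed\partial_u$. Thus $I_n$ is a rational function of $m$ that vanishes at infinity and has poles only at $m=\pm i|p|$. For example,
\begin{equation}
I_0=\frac1{i\slashed p+m},\qquad I_1=0,\qquad
I_2=-\frac i4\,\frac{\{m-i\slashed p,\gamma_\mu\gamma_\nu F_{\mu\nu}\}}{(p^2+m^2)^2}.
\end{equation}

We modify these terms in two ways. First fix a smooth function $\chi(t)$ equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. For $T\ge1$ define
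\begin{gather}
h(t)=e^{-mt}\chi(t-T),\qquad H(\zeta)=\int_0^\infty dt\,h(t)e^{\zeta t},\nonumber\\
\tilde S_n^T[z;A(x)]=\int\frac{d^4p}{(2\pi)^4}\,e^{ip\cdot z}\oint\frac{d\zeta}{2\pi i}\,H(\zeta)\,I_n(p;\zeta).\label{SnT}
\end{gather}
The function $H$ is entire, and the contour circles $\pm i|p|$ counterclockwise. The Fourier transform is taken in the sense of distributions; we shall see that it is a continuous function for $z\ne0$. As $T\to\infty$ we have $H\to1/(m-\zeta)$ for ${\rm Re}\,\zeta<m$, and the contour integral tends to $I_n(p;m)$.

Second, we attach a numerical weight to each term. Let
\begin{gather}
L=\frac{T+|z|+4}{2},\qquad \lambda(\xi)=\frac4{\pi L}\,{\rm artanh}\,\xi,\qquad \xi_1=\tanh\frac{\pi L}4,\nonumber\\
\omega_{Nn}=\sum_{k=n}^N\xi_1^k\,[\xi^k]\,\lambda(\xi)^n,\label{weights}
\end{gather}
where $[\xi^k]$ extracts a Taylor coefficient. The function $\lambda(\xi)$ maps the unit disc onto the strip $|{\rm Im}\,\lambda|<1/L$, with $\lambda(\xi_1)=1$. Its Taylor coefficients are nonnegative, so $0\le\omega_{Nn}\le1$. With $S_0$ the free propagator, the expansion is
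\begin{equation}
\tilde S^{(N)}[z;A(x)]=S_0(z)+\sum_{n=2}^N\omega_{Nn}\,\tilde S^T_n[z;A(x)],
\qquad T=\frac4\pi\ln\frac{N}{(\ln N)^4}.\label{result}
\end{equation}

By (\ref{Bk}) and (\ref{In}), each $I_n$ is a Lorentz covariant combination of local operators of dimension $n$. The contour integral and the weights affect only scalar coefficients. Hence $\tilde S^{(N)}$ is Lorentz covariant and transforms into $\Omega(x)\tilde S^{(N)}\Omega^\dagger(x)$, so $\tilde S^{(N)}U$ transforms like $S$. For $A=0$ only $S_0$ remains. This proves the first item.

To prove (\ref{upper}), write $D=\slashed\partial-i\slashed B$ and
\begin{equation}
{\cal K}[g]=\int_0^\infty dt\,g(t)\,e^{-tD},\qquad S={\cal K}[h]+{\cal K}[e^{-mt}-h].\label{split}
\end{equation}
The group $e^{-tD}$ is unitary. Integration by parts gives, for any number $\Lambda$,
\begin{equation}
(D+\Lambda)\,{\cal K}[g]=g(0)+{\cal K}[g'+\Lambda g].\label{parts}
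\end{equation}
We treat the two parts of $S$ in (\ref{split}) separately. The second is small, and the first can be recovered from the local operators.

For the second part put $g=e^{-mt}-h$. This function vanishes for $t\le T$, and it and its derivatives are $O(e^{-mt})$. Unitarity and (\ref{parts}) give
\begin{equation}
\big\|(1+D)^6{\cal K}[g]\big\|\le Ce^{-mT}.\label{tailnorm}
\end{equation}
To turn this into a pointwise bound, note that for a smooth spinor $\psi$ and a smooth cutoff $\eta$ of compact support,
\[
\eta\psi=S_0\big[\eta(D+m+i\slashed B)\psi+(\slashed\partial\eta)\psi\big].
\]
The kernel $S_0(u)$ is $O(|u|^{-3})$ at zero and decays exponentially, so it belongs to $L^{6/5}$. By Young's inequality $S_0$ maps $L^2\to L^3$, $L^3\to L^6$ and $L^6\to L^\infty$. Also $\|B_\mu(u)\|\le M|u|/2$ by (\ref{scaled}). Let $X$ be a fixed open ball containing $0$ and $y$. Three applications of the identity on nested balls give
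\[
\sup_X|\psi|\le C\sum_{j=0}^3\|D^j\psi\|_{L^2}\le C\,\|(1\pm D)^3\psi\|_{L^2},
\]
where the last step is the spectral theorem. Thus $(1+D)^{-3}$ is bounded from $L^2$ to $L^\infty(X)$. As the adjoint of $(1-D)^{-3}$, it is also bounded from $L^1(X)$ to $L^2$. Placing one such factor on each side of the operator in (\ref{tailnorm}), we obtain
\begin{equation}
\big\|S(0,y;B)-{\cal K}[h](0,y)\big\|\le Ce^{-mT}.\label{tail}
\end{equation}
The field enters $C$ only through a bound for $B$ on a fixed ball.

For the first part of (\ref{split}) we need complex potentials. Let $V(u)$ be any measurable matrix function with $\|V(u)\|\le v$, and let ${\cal K}_V$ be defined as in (\ref{split}) with $D_V=\slashed\partial+V$ in place of $D$. The Dyson series
\begin{equation}
e^{-tD_V}=\sum_{r\ge0}(-1)^r\int_{\substack{t_0+\dots+t_r=t\\ t_j\ge0}}dt_1\cdots dt_r\;
e^{-t_0\slashed\partial}\,V\,e^{-t_1\slashed\partial}\cdots V\,e^{-t_r\slashed\partial}\label{Dyson}
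\end{equation}
converges on $L^2$ and gives $\|e^{-tD_V}\|\le e^{vt}$.

Since $\slashed\partial^2$ is the Laplacian, $e^{-t\slashed\partial}\psi$ solves the wave equation and its support spreads with at most unit speed. Take a matrix element of (\ref{Dyson}), with $t\le T+1$, between test spinors supported within distance $1/4$ of $0$ and of $y$. Each factor $V$ then contributes only at points with
\[
|u|+|u-y|\le T+\tfrac32,\qquad\hbox{and hence}\qquad |u|<L-1 .
\]
So the kernel of ${\cal K}_V[h]$ near $(0,y)$ depends only on $V$ in the ball $|u|<L-1$.

The same holds for the possibly unbounded potential $-i\slashed B$. Indeed, first cut $B$ off smoothly outside a very large ball. For $t\le T+1$ the evolved test spinor does not reach the cutoff, so it solves the original equation and equals the original unitary evolution. We may therefore write
\begin{equation}
{\cal K}[h](0,y)=f(1),\qquad f(\lambda)\equiv{\cal K}_{V^\lambda}[h](0,y),\qquad
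V^\lambda(u)=-i\,\theta(L-1-|u|)\,\slashed B^\lambda(u).\label{fdef}
\end{equation}

Next we show that ${\cal K}_V[h](0,y)$ is well defined and bound it in terms of $v$. Let $w(u)=|u|^{-3}(1+|u|)^{-2}$. This function is radially decreasing, lies in $L^1\cap L^{6/5}$, and obeys $w(u/2)\le32\,w(u)$. In the convolution $(w*w)(u)$ one of the two arguments has length at least $|u|/2$. This observation and Young's inequality give
\begin{equation}
w*w\le c_1w,\qquad w*w*w\in L^2,\label{conv}
\end{equation}
with $c_1=64\|w\|_{L^1}$. By scaling, the free propagator of mass $\Lambda$ is bounded by $c_2\Lambda^3w(\Lambda u)$, with $c_2$ an absolute constant. Choose $\Lambda=1+m+2c_1c_2v$. The Neumann series in $V$ for $G=(D_V+\Lambda)^{-1}$ is then dominated pointwise by a geometric series of ratio $1/2$, and
\begin{equation}
\|G(u,u')\|\le2c_2\Lambda^3\,w(\Lambda(u-u')).\label{Gbound}
\end{equation}
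Identity (\ref{parts}) also holds for $D_V$, and $h=e^{-mt}$ near $t=0$. Using it six times gives
\begin{equation}
{\cal K}_V[h]=\sum_{j=0}^5(\Lambda-m)^jG^{j+1}+G^3\,{\cal K}_V[(\partial_t+\Lambda)^6h]\,G^3 .\label{six}
\end{equation}
By (\ref{conv}) and (\ref{Gbound}), the kernel of each term in the sum is at most $C|u-u'|^{-3}$. The functions $G^3(u,\cdot)$ and $G^3(\cdot,u')$ have $L^2$ norm at most $C/\Lambda$. The operator between them has norm at most $C\Lambda^6e^{(T+1)v}$. The same majorants, with the continuity of translations in $L^1$ and $L^{6/5}$, show that the kernel of (\ref{six}) is continuous for $u\neq u'$. Since $\Lambda^4\le Ce^v$ and $T+2\le 2L$, we conclude that
\begin{equation}
\|{\cal K}_V[h](0,y)\|\le Ce^{2Lv}.\label{Kbound}
\end{equation}
At fixed $v$ and $\Lambda$, the Neumann and Dyson series in (\ref{six}) converge uniformly in $V$, and their terms are bounded multilinear functions of $V$. Hence the kernel depends holomorphically on $V\in L^\infty$.

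Analyticity of the field enters now. By (\ref{class}) and (\ref{ray}), the $k$-th derivative of $u_\nu F_{\nu\mu}(su)$ at any real $s$ is bounded by $Mk!\,|u|^{k+1}$. Taylor expansion about real points continues this function holomorphically to $|u|\,|{\rm Im}\,s|<1$. For $|u|\le L-1$ and $|{\rm Im}\,s|<1/L$, its norm is at most
\[
\frac{M|u|}{1-|u|/L}\le ML^2 .
\]
By (\ref{scaled}) and Cauchy's estimates, $V^\lambda$ is therefore a holomorphic $L^\infty$-valued function on the strip $|{\rm Im}\,\lambda|<1/L$, with $\|V^\lambda(u)\|\le2ML^2|\lambda|^2$. It follows from (\ref{Kbound}) that $f$ is holomorphic on this strip and that
\begin{equation}
\|f(\lambda)\|\le C\exp\big(4ML^3|\lambda|^2\big).\label{fbound}
\end{equation}

The Taylor coefficients of $f$ at zero are exactly the $\tilde S_n^T$. To see this, note that by Cauchy's formula they are the kernels, continuous near $(0,y)$, of the Taylor coefficients of the operator ${\cal K}_{V^\lambda}[h]$. The latter are finite sums of terms of (\ref{Dyson}), integrated against $h$. By the support argument above we may drop the step function, leaving the polynomial vertices $i\slashed B^{(k)}$. Apply the terms of order $\lambda^n$ to $e^{ip\cdot u}$, set $u=0$, and call the result $J_n(t,p)$. This is the Fourier transform of their kernel at $(0,-z)$.

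In $J_n$ each free factor acts as $e^{-t_j(i\slashed p+\slashed\partial)}$ on a finite dimensional space of polynomials. The Laplace transform of the convolution in $t$ is thus the product of resolvents in (\ref{In}), that is, $\int_0^\infty e^{-\zeta t}J_n\,dt=I_n(p;\zeta)$ for ${\rm Re}\,\zeta>0$. Inverting this rational transform gives
\[
J_n(t,p)=\oint\frac{d\zeta}{2\pi i}\,e^{\zeta t}I_n(p;\zeta).
\]
Integration against $h$ yields (\ref{SnT}), as claimed.

By (\ref{weights}), the sum $\sum_{n\le N}\omega_{Nn}\tilde S_n^T$ is the Taylor polynomial of degree $N$ of $f(\lambda(\xi))$, evaluated at $\xi_1$. On a circle $|\xi|=r$ with $\xi_1<r<1$ we have $|\lambda(\xi)|\le\lambda(r)$. Cauchy's inequality, together with (\ref{tail}), (\ref{fdef}) and (\ref{fbound}), gives for every $T\geq1$ and every $N$
\begin{equation}
\Big\|S(0,y;B)-\sum_{n=0}^N\omega_{Nn}\tilde S_n^T\Big\|
\le Ce^{-mT}+C\,e^{4ML^3\lambda(r)^2}\sum_{k>N}\Big(\frac{\xi_1}r\Big)^k.\label{general}
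\end{equation}
Take $T$ as in (\ref{result}) and $r=1-1/N$, and put
\[
q=e^{-\pi L/2}=e^{-\pi(|z|+4)/4}\,\frac{(\ln N)^4}N .
\]
Then $\xi_1=(1-q)/(1+q)\le e^{-2q}$. For large $N$ it follows that $\xi_1/r\le e^{-q}$, and also $\lambda(r)\le2\ln(2N)/(\pi L)\le2$. The last term of (\ref{general}) is then at most $Cq^{-1}\exp(16ML^3-Nq)$. Since $L=O(\ln N)$ and $Nq\ge c(\ln N)^4$, this decreases faster than any power of $N$. The first term equals $CN^{-\sigma}(\ln N)^{4\sigma}$.

Finally, $\omega_{N0}=1$ and $\tilde S_1^T=0$, while (\ref{tail}) at $A=0$ gives $\|\tilde S_0^T-S_0\|\le Ce^{-mT}$. Multiplying by the unitary matrix $U(0,y)$ as in (\ref{FS}) completes the proof of (\ref{upper}).

If no rate is wanted, condition (\ref{class}) can be dropped. Let $A$ be any real analytic potential on $\mathbb R^4$. Then $B$ is real analytic, so at fixed $T$ both $V^\lambda$ and $f$ are holomorphic near the segment $[0,1]$. For any such function with Taylor coefficients $f_n$, Lindel\"of's theorem \cite{Hardy} states that $f_0+\sum_{n\ge1}n^{-\beta n}f_n\to f(1)$ as $\beta\downarrow0$. The bound (\ref{tail}) still holds, with a constant depending on the field. Thus, with no restriction on the growth of $A$,
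\begin{equation}
S(x,y;A)=\lim_{T\to\infty}\lim_{\beta\downarrow0}
\Big[S_0(z)+\sum_{n\ge2}n^{-\beta n}\,\tilde S_n^T[z;A(x)]\Big]U(x,y).\label{anyfield}
\end{equation}

\vspace{1cm}

We turn to the lower bound (\ref{lower}). It suffices to find a field in the class for which $U(x,y)=1$ and all operators of dimension at most $N$ vanish at $x$, while $\|S-S_0\|\ge cN^{-\sigma}(\ln N)^{-3}$ at $(x,y)$. Any $\Psi$ takes the same value on this field and on $A=0$. It must then miss one of the two propagators by at least half their difference.

Keep $\rho=1$ and $x=0$, and rotate $y$ onto the fourth axis. Let $J$ be the least odd integer with $J\ge N$, and set
\begin{gather}
A_\mu(u)=\epsilon\,\delta_{\mu2}\,a(u_1)\,{\rm diag}(1,-1,0,\dots,0),\qquad a(s)=\tanh^J(\kappa s),\nonumber\\
\kappa=\frac\pi{4\rho_+},\qquad\rho_+=1+\frac1{\ln J},\qquad \ell=\frac{\ln J}{2\kappa}.\label{hidden}
\end{gather}
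In the strip $|{\rm Im}\,s|<\rho_+$ we have $|a|\le1$. For real $s$, the inequalities of Cauchy and Bernoulli give
\[
|a^{(k+1)}(s)|\le(k+1)!\,\rho_+^{-k-1}\le k!\,\ln J .
\]
So the field satisfies (\ref{class}) when $0<\epsilon\le M/\ln J$. It vanishes to order $J$ on the hyperplane $u_1=0$, which contains $x$ and $y$. Hence $U(x,y)=1$, and all operators of dimension at most $N$ vanish on that hyperplane.

On the first color component the potential is the bounded operator $V=-i\epsilon\gamma_2a(u_1)$, and we have the exact identity
\begin{equation}
S-S_0=-S_0VS_0+S_0VSVS_0 .\label{resolvent}
\end{equation}
In terms of modified Bessel functions, with $r=|u|$, the free kernel is
\[
S_0(u)=P(r)+Q(r)\slashed u,\qquad P=\frac{m^2K_1(mr)}{4\pi^2r},\qquad Q=\frac{m^2K_2(mr)}{4\pi^2r^2}.
\]
Both $P$ and $rQ$ are positive. For $r\ge1$ they lie between two positive multiples of $r^{-3/2}e^{-mr}$. Since $y_1=0$, the Dirac trace of the first order term is
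\begin{equation}
\tfrac14{\rm tr}\,[\gamma_2\gamma_1(S_0VS_0)(0,y)]
=i\epsilon\int d^4u\;u_1a(u_1)\big[Q(|u|)P(|u-y|)+P(|u|)Q(|u-y|)\big].
\end{equation}
The integrand is nonnegative because $J$ is odd. Keep only the region $\ell\le u_1\le\ell+1$, $u_2^2+u_3^2+u_4^2\le\ell$, whose volume is proportional to $\ell^{3/2}$. There $|u|\le\ell+2$ and $a\ge[(J-1)/(J+1)]^J\ge1/8$, so the integrand is at least $c\,\ell^{-3}e^{-2m\ell}$. Therefore
\begin{equation}
\|(S_0VS_0)(0,y)\|\ge c\,\epsilon\,\ell^{-3/2}e^{-2m\ell}.\label{first}
\end{equation}

For the last term of (\ref{resolvent}), the zero of $a$ makes $S_0(-u)V(u)$ and $V(u)S_0(u-y)$ square integrable. By dominated convergence they are the $L^2$ limits of the same expressions with the end points smeared over shrinking balls. The Schwarz inequality, the bound $\|S\|\le1/m$ and translation invariance along the fourth axis give
\[
\|(S_0VSVS_0)(0,y)\|\le\frac{\epsilon^2}m\int d^4u\;a(u_1)^2\,\|S_0(u)\|^2 .
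\]
For $r\le1$ we use $|a|\le(\kappa r)^J$, so this region contributes $O((\pi/4)^{2J})$ to the integral. This is negligible compared with $e^{-2m\ell}=e^{-\sigma}J^{-\sigma}$. For $r\ge1$ we use $|a|\le\tanh^J(\kappa r)\le\exp[-2e^{-2\kappa(r-\ell)}]$. With $s=r-\ell$, that region contributes at most
\[
Ce^{-2m\ell}\int_{-\infty}^\infty ds\,\exp\big[-4e^{-2\kappa s}-2ms\big]\le Ce^{-2m\ell},
\]
where the constant is uniform because $\kappa\to\pi/4$. Combining these bounds with (\ref{first}),
\begin{equation}
\|S(0,y;A)-S_0(z)\|\ge\big(c\,\epsilon\,\ell^{-3/2}-C\epsilon^2\big)\,J^{-\sigma}.
\end{equation}
Take $\epsilon=(c/2C)\,\ell^{-3/2}$, which is below $M/\ln J$ for large $N$. Since $J\le N+1$ and $\ell=O(\ln N)$, this proves (\ref{lower}).

The operators of the field (\ref{hidden}) vanish along the whole segment from $y$ to $x$. So (\ref{lower}) remains true if $\Psi$ may use the operators of dimension at most $N$ at every point of that segment, as in expansions of the light-cone type.

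Last we consider the Feynman propagator $S_F=(i\slashed\nabla-m)^{-1}$ in Minkowski space. Condition (\ref{class}) is now read with Euclidean unit vectors in a fixed frame, and again $\rho=1$. We smear $S_F(x,y;A)U(y,x)$ at $x^0=y^0=0$ with a smooth function $\varphi({\bf z})$ of compact support and nonzero integral.

Take a homogeneous potential along the third axis, with the color matrix of (\ref{hidden}) and the time profile $\epsilon a(t)$, where now
\begin{equation}
a(t)=\frac{\tanh^N(t/2)}{\cosh[(t-\ell)/2]},\qquad\ell=3\ln N .
\end{equation}
We have $|a|\le\sqrt2$ for $|{\rm Im}\,t|<\pi/2$, so $|a^{(k+1)}|\le2\,k!$ on the real line. The field thus belongs to the class when $\epsilon\le M/2$. At $t=0$ the Wilson line equals one and all operators of dimension at most $N$ vanish.

At spatial momentum ${\bf p}$, let $E=\sqrt{{\bf p}^2+m^2}$ and let $\Pi_\pm$ be the free energy projectors. On the first color component, with a suitable sign of the potential,
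\begin{gather}
S_F\gamma^0=\sum_{j\ge0}{\cal G}(W{\cal G})^j,\qquad W(t)=\epsilon a(t)\gamma^0\gamma^3,\nonumber\\
{\cal G}(t)=-ie^{-iE|t|}\big[\theta(t)\Pi_+-\theta(-t)\Pi_-\big].
\end{gather}
Since $\|{\cal G}(t)\|=1$ and $\int|a|\,dt\le2\pi$, the series converges uniformly in ${\bf p}$ for $\epsilon\le1/4\pi$. The terms with $j\ge2$ sum to $O(\epsilon^2)$.

For $t>0$ we have $0\le1-\tanh^N(t/2)\le\min(1,2Ne^{-t})$, and for all $t$ we have $1/\cosh[(t-\ell)/2]\le2e^{(t-\ell)/2}$. Hence $a(t)$, $\theta(t)a(t)$ and $1/\cosh[(t-\ell)/2]$ differ by $O(1/N)$ in $L^1$. Evaluating the first order term $\int dt\,{\cal G}(-t)W(t){\cal G}(t)$, we find that the field changes $S_F\gamma^0$ at $x^0=y^0=0$ by
\begin{equation}
\frac{2\pi\epsilon\,e^{-2iE\ell}}{\cosh2\pi E}\,\Pi_-\gamma^0\gamma^3\Pi_++O(\epsilon/N)+O(\epsilon^2),
\end{equation}
uniformly in ${\bf p}$.

Now integrate against the Fourier transform of $\varphi$. The phase has a single critical point, ${\bf p}=0$, and it is nondegenerate. The amplitude decreases rapidly and is nonzero at that point, where $\Pi_\pm=(1\pm\gamma^0)/2$. By stationary phase the smeared change has norm at least $c\,\epsilon\,\ell^{-3/2}-C\epsilon^2$ for large $N$. With $\epsilon$ a small multiple of $\ell^{-3/2}$, this is at least $c(\ln N)^{-3}$. Comparison with $A=0$ proves the fourth item. In particular, no estimate of the form (\ref{upper}), with any positive exponent, can hold for the Feynman propagator on the whole class.

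In conclusion, the covariant local operators at one point, together with a Wilson line, determine the massive Euclidean quark propagator in every analytic gluon field, by (\ref{anyfield}). For fields with a uniform radius of analyticity $\rho$, the explicit expansion (\ref{result}) converges with the best possible exponent $4m\rho/\pi$, whatever the strength of the field. The exponent has a simple interpretation. Operators up to dimension $N$ fix the field out to a distance of about $(2\rho/\pi)\ln N$, and the amplitude for the quark to travel that far and return is about $N^{-4m\rho/\pi}$. We have not determined the exact power of $\ln N$, and the parameters in (\ref{result}) were chosen for the large $N$ estimate rather than for accuracy at low order.

\end{document}
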